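\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[K\"ahler--Ricci shrinkers with almost CSC]
{K\"ahler--Ricci Shrinkers with Almost Constant Scalar Curvature Are Rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete gradient K\"ahler--Ricci shrinker $(M^{2m},g,f,J)$ with
$\Ric+\nabla^2f=\frac12g$, and let the integer $k$ be the limit of the mean
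scalar curvature of large balls. We show that the one-sided bound
\[
R\le k+\varepsilon(m)
\]
forces $M$ to be the product of a K\"ahler--Einstein manifold and
$\C^{m-k}$. In particular, $M$ is rigid whenever
$\sup R-\inf R\le\varepsilon(m)$. We also prove a sharp inequality: if the
minimum set $\Sigma$ of $f$ has complex dimension $n\ge1$ and mean intrinsic
scalar curvature $\overline R_\Sigma$, then
\[
R|_\Sigma\cdot\overline R_\Sigma\ge n^2,
\]
with equality exactly for rigid shrinkers. Consequently, $M$ is rigid as
soon as $R$ is constant to fourth order along $\Sigma$.
\end{abstract}
\maketitle

\section{Introduction}

By a K\"ahler--Ricci shrinker $(M^{2m},g,f,J)$ we mean a complete connected
K\"ahler manifold of complex dimension $m$ with a function $f$ such that
\begin{equation}\label{eq:shrinker}
\Ric+\nabla^2f=\frac12g.
\end{equation}
Such metrics generate the self-similarly shrinking solutions of the
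K\"ahler--Ricci flow. The simplest ones are the products
$N^{2k}\times\C^{m-k}$ with $N$ K\"ahler--Einstein. Following
Petersen--Wylie \cite{PW}, we call these products rigid.

Rigid shrinkers have constant scalar curvature, and a conjecture of
H.-D.~Cao asserts the converse for Riemannian shrinkers. It was proved in
dimension four by Cheng--Zhou \cite{ChengZhou}. See Hor\'acio \cite{Hor5}
for dimension five, and Li--Li--Ou--Qu--Wu--Zhou \cite{Focal} for the case
in which the minimum set of $f$ is totally geodesic.

The K\"ahler case was settled by Li--Ou--Wu--Zhou \cite{LOWZ} and by
Hor\'acio \cite{Hor}. In their joint paper \cite{HLOWZ}, these authors show
that it is enough for $R$ to be plurisubharmonic or plurisuperharmonic. All
three proofs pass through the exact identity
$\mathcal L_{\nabla f}\Ric=0$ on $M$. In another direction, Ou--Wu
\cite{OuWu} proved that a noncompact Riemannian shrinker of dimension $n$
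with $R\ge\frac{n-1}2$ is a finite quotient of an Einstein cylinder.

We weaken the constancy of $R$ in two ways. J.~Zhang
\cite[Theorem~0.4]{Zhang} showed that on every K\"ahler--Ricci shrinker the
limit
\begin{equation}\label{eq:k}
k=\lim_{r\to\infty}\frac1{\Vol B(p,r)}\int_{B(p,r)}R\,dv
\end{equation}
exists and belongs to $\{0,\ldots,m\}$. (For compact $M$ one has $k=m$.)
Our main result says that a nonrigid shrinker must exceed this value
somewhere by a definite amount.

\begin{theorem}\label{mainthm}
For every $m$ there is $\varepsilon(m)>0$ with the following property. Let
$(M^{2m},g,f,J)$ be a K\"ahler--Ricci shrinker, and let $k$ be given by
\eqref{eq:k}. If
\[
R\le k+\varepsilon(m)\quad\text{on }M,
\]
then $R\equiv k$ and, holomorphically and isometrically,
\[
M^{2m}\cong N^{2k}\times\C^{m-k},\qquad \Ric_{g_N}=\frac12g_N.
\]
In particular, this conclusion holds whenever
$\sup R-\inf R\le\varepsilon(m)$.
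\end{theorem}

\begin{remark}
No bound on the Ricci curvature, the full curvature or the entropy is
assumed. The constant cannot be chosen independently of $m$
(Proposition~\ref{prop:example}). The case $k=0$ is contained in
\cite[Theorem~0.7]{Zhang}.
\end{remark}

The second result involves only the minimum set $\Sigma$ of $f$. This is a
compact connected complex submanifold on which $R$ is constant. We write
$\overline R_\Sigma$ for the mean value of the scalar curvature of the
induced metric on $\Sigma$.

\begin{theorem}\label{thm:min}
Let $(M^{2m},g,f,J)$ be a K\"ahler--Ricci shrinker with
$n=\dim_\C\Sigma\ge1$. Then
\[
R|_\Sigma\cdot\overline R_\Sigma\ge n^2,
\]
and equality holds if and only if $M$ is rigid.
\end{theorem}

When $\Sigma$ is a point, the counterpart is the known fact that $R>0$
unless $M$ is Gaussian \cite{Chen,PRS}. From Theorem~\ref{thm:min} we
deduce that a finite jet of $R$ along $\Sigma$ detects rigidity.

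\begin{corollary}\label{cor:jet}
Suppose that $\nabla^2R$ vanishes at one minimum point of $f$. Then
$\int_\Sigma\Delta^2R\ge0$, with equality if and only if $M$ is rigid. In
particular, $M$ is rigid if
\[
R=\mathrm{const}+o\bigl(\operatorname{dist}(\cdot,\Sigma)^4\bigr)
\quad\text{near }\Sigma.
\]
\end{corollary}

The proof of Theorem~\ref{mainthm} relies on the algebraic structure of
shrinkers found by Sun--Zhang \cite{SZ}. It borrows the counting of
monomials from the proof of Zhang's entropy bound \cite{Zhang}, and one step
is an approximate form of the Lichnerowicz obstruction of
Gauntlett--Martelli--Sparks--Yau \cite{GMSY}. The proof of
Theorem~\ref{thm:min} adapts Berndtsson's proof of the complex Pr\'ekopa
theorem \cite{Ber}. Both arguments use the complex structure, and they leave
Cao's conjecture for Riemannian shrinkers open. We do not determine the
optimal $\varepsilon(m)$.

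Section~2 contains the estimates that follow from an upper bound for $R$,
and Section~3 derives Theorem~\ref{mainthm} from them.
Theorem~\ref{thm:min} is proved in Section~4. Section~5 gives
Corollary~\ref{cor:jet} and the examples showing that $\varepsilon$ depends
on $m$.

\section{K\"ahler--Ricci shrinkers with a scalar curvature upper bound}

Put $\omega=\frac12g(J\cdot,\cdot)$, and let $\rho$ be the Ricci form. Then
\[
\rho+\ddb f=\omega,\qquad \Delta u=\tr_\omega\ddb u,\qquad
|\nabla u|^2=|\partial u|^2_\omega
\]
for real functions $u$. Complex tensors are measured with $\omega$. Set
$V=\nabla f$ and $\Delta_f=\Delta-V$, and let $\Phi_t$ be the flow of $V$.
Let $Z$ be the holomorphic $(1,0)$-field with $\operatorname{Re}Z=V$. The
field $\xi=JV$ is Killing, and the closure of its flow is a compact
torus~$T$. We normalize $f$ so that
\begin{equation}\label{eq:basic}
R+|\nabla f|^2=f,\qquad \Delta f=m-R,\qquad \Delta_ff=m-f,
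\end{equation}
and we put $f_0=\min f$. Unless stated otherwise, $C$ denotes positive
constants depending only on $m$.

Recall that $R\ge0$ \cite{Chen}. By \cite{CaoZhou,HM}, $f$ is proper, the
diameter of $\{f\le b\}$ is bounded in terms of $m$ and $b$, and
$\int_Me^{-f}dv\le C$. Let $\nu$ be the probability measure proportional to
$e^{-f}dv$. All powers of $f$ are $\nu$-integrable, and
\begin{equation}\label{eq:moments}
\int f\,d\nu=m,\qquad \int|\nabla f|^2d\nu=\int(f-m)^2d\nu.
\end{equation}
We will use the weighted form of Yau's Liouville theorem (see \cite{PRS}): a
nonnegative locally Lipschitz function $u\in L^2(\nu)$ with
$\Delta_fu\ge0$ is constant.

Let $L=K_M^{-1}$, with the Hermitian metric defined by $e^{-f}dv$. Its
curvature form is $\omega$. We use the following three results.
\begin{enumerate}
\item[(A)] \cite[Theorem~3.1]{SZ} There is a $T$-equivariant projective
morphism $M\to Y$ with connected fibers onto a normal affine cone, and $L$
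is relatively ample. As $t\to-\infty$, the flow $\Phi_t$ contracts $Y$ to
its vertex.
\item[(B)] \cite[Theorem~0.4]{Zhang}, see also \cite[Proposition~7.2]{LZ}.
If $M$ is noncompact and $d=\dim Y$, then $d\ge1$, $k=m-d$, and
$\Vol\{f<s\}$ is a polynomial of degree $d$ for large $s$.
\item[(C)] There is $j=j(m)$ such that $L^j$ is very ample over $Y$. This is
Fujino's effective very ampleness, in the form recorded in
\cite[Section~1]{Zhang}. Since $Y$ is affine, the algebraic sections of
$L^j$ separate points and tangent vectors of $M$.
\end{enumerate}

Call a nonzero holomorphic section $S$ of $L^n$ \emph{homogeneous} if it is
an eigenvector of $\mathcal L_Z$. Every algebraic section is a finite sum of
homogeneous ones. On $L^n$ we have $\nabla_Z=\mathcal L_Z+n(m-f)$, so a
homogeneous section satisfies
\begin{equation}\label{eq:level}
\nabla_ZS=n(\ell-f)S,\qquad V|S|^2=n(\ell-f)|S|^2
\end{equation}
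for a real number $\ell$, its \emph{level}. For $n=j$ we call
$w(S)=j(\ell-k)$ the \emph{weight} of $S$.

For the rest of this section, $M$ is noncompact and
\begin{equation}\label{eq:hyp}
R\le c:=k+\varepsilon,\qquad 0<\varepsilon\le1.
\end{equation}
By \eqref{eq:basic}, all critical values of $f$ are then at most $c$.

\begin{lemma}\label{lem:DH}
We have $\nu\{f\le c+t\}\le\varepsilon+t^d$ for $t\ge0$, and
\[
\int|R-k|\,d\nu\le C\varepsilon.
\]
\end{lemma}

\begin{proof}
We follow Duistermaat--Heckman \cite{DH}. On $\{f>c\}$ let
$\theta=g(\xi,\cdot)/|\xi|^2$. Fix $s_0>c$, and identify the level sets
$\{f=s\}$, $s>c$, with $Q=\{f=s_0\}$ by the flow of $V/|V|^2$. Let
$\omega_s$ and $\theta_s$ be the forms on $Q$ obtained by restricting
$\omega$ and $\theta$. This flow commutes with $\xi$ and moves points along
the holomorphic foliation spanned by $V$ and $\xi$. Hence the $\omega_s$ are
basic for $\xi$, and they are transverse K\"ahler forms for one and the same
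transverse complex structure.

Cartan's formula gives $\partial_s\omega_s=\frac12d\theta_s$, and
$\theta_s-\theta_{s_0}$ is basic. Thus
$[\omega_s]=[\omega_{s_0}]+(s-s_0)[\eta]$ in basic cohomology, where
$\eta=\frac12d\theta_{s_0}$. Up to a positive constant,
\[
\frac{d}{ds}\Vol\{f<s\}=\int_Q\theta\wedge\omega_s^{m-1}
=\int_Q\theta\wedge\bigl(\omega_{s_0}+(s-s_0)\eta\bigr)^{m-1}.
\]
The coefficients of this polynomial in $s-s_0$ are nonnegative, because
\[
\int_Q\theta\wedge\omega_{s_0}^{m-1-i}\wedge\eta^i
=\lim_{s\to\infty}s^{-i}\int_Q\theta\wedge\omega_{s_0}^{m-1-i}
\wedge\omega_s^i\ge0.
\]
Its degree is $d-1$ by (B). Letting $s_0\downarrow c$, we see that $f_*\nu$
has density
\[
\sum_{i=1}^dp_i\,\frac{(s-c)^{i-1}}{(i-1)!}\,e^{-(s-c)},\qquad p_i\ge0,
\]
on $(c,\infty)$. With $p_0=\nu\{f\le c\}$ we have $\sum_{i=0}^dp_i=1$, and
\eqref{eq:moments} gives $m\le c+\sum ip_i$. This says that
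$\sum(d-i)p_i\le\varepsilon$, so $p_d\ge1-\varepsilon$. The first assertion
follows.

Since $f\ge0$, we also get $\int(f-m)^2d\nu=d+O(\varepsilon)$. By
\eqref{eq:basic} and \eqref{eq:moments}, $\int R\,d\nu=k+O(\varepsilon)$.
Together with \eqref{eq:hyp}, this proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $S$ be a homogeneous section of $L^n$ of level $\ell$. Then $|S|$
attains its maximum, and $f=\ell$ at every maximum point. If $n=j$ and
$\ell\le b$, then
\[
\sup|\nabla S|\le C(m,b)\sup|S|.
\]
\end{lemma}

\begin{proof}
Let $a>\max\{\ell,c\}$. A backward trajectory starting in $\{f>a\}$ reaches
the compact set $\{f\le a\}$, and by \eqref{eq:level} $|S|$ does not
decrease on the way. So $|S|$ attains its maximum, and \eqref{eq:level}
gives $f=\ell$ there.

Let $n=j$ and $P=\nabla^{1,0}S$. In a unitary frame,
$\nabla_{\bar b}P_a=-j\delta_{ab}S$. Commuting derivatives and
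differentiating \eqref{eq:level}, we find
\begin{align*}
\Delta|P|^2&=|\nabla P|^2+\Ric(P,\bar P)-j(m+2)|P|^2,\\
V|P|^2&=\bigl(j(\ell-f)-1\bigr)|P|^2+\Ric(P,\bar P)
-2j\operatorname{Re}\langle S\,\partial f,P\rangle,
\end{align*}
where $|\nabla P|^2=|\nabla^{1,0}P|^2+|\nabla^{0,1}P|^2$. The Ricci terms
cancel in $\Delta_f|P|^2$. Since $|\nabla f|^2\le f$, we obtain
\[
\Delta_f|P|^2\ge|\nabla P|^2-C|P|^2-j|S|^2,\qquad
\Delta_f|S|^2\ge|P|^2-C|S|^2,
\]
with constants that now depend on $m$ and $b$.

Let $\zeta=\zeta_0(f/r)$, where $r\ge1$ and $\zeta_0$ is a fixed compactly
supported cutoff equal to $1$ on $[0,1]$. By \eqref{eq:basic},
$|\nabla\zeta|+|\Delta_f\zeta|\le C$. For a large $A=A(m,b)$, the function
$G=\zeta^2|P|^2+A|S|^2$ therefore satisfies
\[
\Delta_fG\ge|P|^2-C|S|^2.
\]
Either $G\le A\sup|S|^2$, or $G$ attains its maximum, and then
$|P|^2\le C|S|^2$ at the maximum point. In both cases $G\le C\sup|S|^2$. Now
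let $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $0<t\le3$. For all large $n$, the homogeneous sections of $L^n$ of level
at most $f_0+t$ span a space of dimension at most
\[
Cn^m\,\nu\{f\le f_0+3t\}.
\]
\end{lemma}

\begin{proof}
Sections of different levels are orthogonal in $L^2(e^{-f}dv)$, since $T$
acts unitarily. So it suffices to bound the size of an orthonormal family of
such sections. For each member $S$, integration of
\[
\operatorname{div}\bigl(|S|^2e^{-f}V\bigr)
=\bigl(n(\ell-f)+m-f\bigr)|S|^2e^{-f}
\]
gives $\int f|S|^2e^{-f}dv=\frac{n\ell+m}{n+1}\le f_0+\frac32t$ for large
$n$. Hence at least half of the mass of $|S|^2e^{-f}dv$ lies in the compact
set $K=\{f\le f_0+3t\}$.

For large $n$, the mean value inequality on balls of radius $n^{-1/2}$ gives
the usual Bergman bound $\sum|S|^2e^{-f}\le Cn^m$ on $K$. Only the threshold
for $n$ depends on $M$, because $L$ has curvature $\omega$. Thus the family
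has at most $2Cn^m\Vol K$ members. Finally, $\Vol K\le C\nu(K)$, since
$f_0\le m$.
\end{proof}

Let $q$ be a critical point of $f$. By (C), there are homogeneous sections
$S_0,\ldots,S_m$ of $L^j$ such that $S_0(q)\ne0$ and the $z_a=S_a/S_0$ are
coordinates centered at $q$. We call such sections \emph{adapted} to $q$.
The level of $S_0$ is $f(q)$, and
\begin{equation}\label{eq:sigma}
Zz_a=\sigma_az_a,\qquad \sigma_a=w(S_a)-w(S_0),\qquad
\sum_{a=1}^m\sigma_a=m-f(q).
\end{equation}

\begin{proposition}\label{prop:weights}
Let $0<\delta<\frac14$. If $\varepsilon$ is small enough in terms of $m$ and
$\delta$, then:
\begin{enumerate}
\item every critical value of $f$ is within $\delta$ of $k$;
\item every homogeneous section of $L^j$ has $|w|\le\delta$ or
$w\ge1-\delta$;
\item among sections adapted to a critical point, exactly $d$ have
$|w-1|\le\delta$, and the others have $|w|\le\delta$.
\end{enumerate}
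\end{proposition}

\begin{proof}
Consider a sequence of shrinkers with fixed $m,k$ and $\varepsilon\to0$,
together with arbitrary choices of critical points and sections. It suffices
to show that the errors in (1)--(3) are $o(1)$ along a subsequence.

For sections adapted to $q$, the monomials
\begin{equation}\label{eq:monomials}
S_0^{\,n-|I|}S_1^{I_1}\cdots S_m^{I_m},\qquad |I|\le n,
\end{equation}
are linearly independent sections of $L^{nj}$ of level
$f(q)+\frac1{nj}\sum\sigma_aI_a$.

(1) Let $q$ be a minimum point, so that $0\le\sigma_a\le m$. For $0<t\le1$,
apply Lemma~\ref{lem:count} to the monomials with all $I_a\le nt/m^2$. This
gives $t^m\le C\nu\{f\le f_0+3t\}$. Since $\nu\{f\le c\}\le\varepsilon$, we
get $f_0\ge c-C\varepsilon^{1/m}$, which proves (1).

(2) Levels are at least $f_0$ by Lemma~\ref{lem:grad}, so weights are at
least $-o(1)$. Suppose that there are sections $S$ whose weights tend to
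$w\in(0,1)$, and normalize $\sup|S|=1$. By Lemma~\ref{lem:grad},
$|\nabla S|\le C$. Hence $|S|\ge\frac12$ on a ball $B$ of radius $C^{-1}$
whose center lies in $\{f\le m+1\}$. The set $\{f\le2m\}$ has bounded
diameter and $\nu$-measure at least $\frac12$. So the Bakry--\'Emery volume
comparison \cite[Theorem~1.2]{WW} gives $\nu(B)\ge C^{-1}$.

For $t\le0$, the Jacobian of $\Phi_t$ with respect to $\nu$ is at least
$e^{mt}$, because $\Delta_ff\le m$. By Lemma~\ref{lem:DH} and Fubini's
theorem, there is $x\in B$ with
\[
\int_{-\infty}^0e^{(m+1)t}\,|R-k|(\Phi_tx)\,dt\le C\varepsilon.
\]
The function $y(t)=f(\Phi_tx)-k$ satisfies $y'=|\nabla f|^2=y-(R-k)$, and
$y(0)$ is bounded. Along a subsequence, $y\to y_0e^t$ locally uniformly and
$y'\to y_0e^t$ in $L^1_{\mathrm{loc}}$ on $(-\infty,0]$, with $y_0\ge0$. By
\eqref{eq:level}, along the trajectory we have
\begin{gather*}
\bigl(w(S)-jy\bigr)^2|S|^2=|\nabla_ZS|^2\le Cy',\\
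|S|^2\ge\frac14\exp\Bigl(w(S)t+j\int_t^0y\Bigr).
\end{gather*}
In the limit,
\[
(w-jy_0e^t)^2e^{wt}\le Cy_0e^t\qquad\text{for all }t\le0.
\]
Since $0<w<1$, this fails as $t\to-\infty$. This proves (2).

(3) By (1), (2) and \eqref{eq:sigma}, each $\sigma_a$ is either $o(1)$ or at
least $1-o(1)$, and $\sum\sigma_a=d+o(1)$. We may assume that the number
$d'$ of indices of the second kind is fixed. Fix $t\in(0,1)$. In
\eqref{eq:monomials}, allow $I_a\le n/m$ for indices of the first kind and
$I_a\le nt/(2m(m+1))$ for those of the second. These monomials have level at
most $f_0+\frac t2+o(1)$. Lemmas~\ref{lem:count} and~\ref{lem:DH} give
$t^{d'}\le C(t^d+\varepsilon)$. Letting $\varepsilon\to0$ and then $t\to0$,
we obtain $d'\ge d$. As $\sum\sigma_a=d+o(1)$, it follows that $d'=d$ and
that each $\sigma_a$ of the second kind is $1+o(1)$.
\end{proof}

\section{Splitting and the scalar curvature gap}

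We begin with the compact case. Both proofs below use the elementary fact
that an irreducible projective variety of degree at most $D$ is the common
zero set of the forms of degree $D$ that vanish on it.

\begin{proposition}\label{prop:compact}
Theorem~\ref{mainthm} holds for compact shrinkers.
\end{proposition}

\begin{proof}
Let $R\le m+\varepsilon$ with $\varepsilon\le1$. At a maximum point $f=R$,
so $f\le m+\varepsilon$. Hence $\Vol M\le C$, and
$\int|f-m|\,d\nu\le2\varepsilon$ by \eqref{eq:moments}.

Let $T'\supset T$ be a maximal torus of the isometry group. By Tian--Zhu
\cite[Appendix]{TZ}, the holomorphic vector fields commuting with $Z$ form
the complexification of the Lie algebra of Killing fields. So $T'_\C$ is a
maximal torus of $\operatorname{Aut}(M)$. Embed $M$ in $\PP^r$ by a
$T'$-eigenbasis of $H^0(M,L^j)$. The degree $D$ of the image is at most $C$,
and therefore so is $r$.

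By maximality, $T'_\C$ is the identity component of the group of diagonal
transformations that preserve the space of degree $D$ forms vanishing on
$M$. A reduced echelon basis of this space shows that this group is defined
by equalities between monomials of degree $D$. Only finitely many such tori
exist for given $m$. Hence the Lie algebra of $T'_\C$ is spanned by
generators $W$ of $\C^*$-actions whose weights on the homogeneous
coordinates are bounded by $C$.

Let $\theta_W$ be the real holomorphy potential of $W$ with respect to
$\omega$, normalized by $\Delta_f\theta_W=-\theta_W$. It is the moment map
for the natural lift of the action to $L$. Its oscillation is bounded by the
weights, and $\int\theta_W\,d\nu=0$, so $|\theta_W|\le C$. The Futaki
invariant
\[
F(W)=\frac{m+1}{(2\pi)^m}\int_M\theta_W\,\omega^m
\]
is an integer: up to sign, it is the top self-intersection number of the
relative anticanonical bundle of the associated $M$-bundle over $\PP^1$. On
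the other hand,
\[
\Bigl|\int_M\theta_W\,dv\Bigr|
=\Bigl|\int_M\theta_W(e^f-e^m)e^{-f}dv\Bigr|\le C\varepsilon.
\]
For small $\varepsilon$, therefore, $F(W)=0$ for all these $W$. By linearity
$F(Z)=0$, that is, $\int(f-m)\,dv=0$. With \eqref{eq:moments} this gives
\[
\int_M(f-m)(e^{-m}-e^{-f})\,dv=0.
\]
The integrand is nonnegative, so $f\equiv m$ and $M$ is K\"ahler--Einstein.
\end{proof}

\begin{proposition}\label{prop:product}
Let $M$ be noncompact and satisfy \eqref{eq:hyp}, with $\varepsilon$ small
in terms of $m$. Then $M$ is biholomorphic to $X\times\C^d$, where $X$ is a
Fano manifold or a point, and
\[
Z=Z_X+\sum_{a=1}^d\lambda_az_a\frac{\partial}{\partial z_a},
\qquad\lambda_a\in\mathbb R,
\]
with $Z_X$ a vector field on $X$. The projection onto $X$, followed by a
projective embedding of $X$, is given by homogeneous sections
$s_0,\ldots,s_r$ of $L^j$ without common zeros.
\end{proposition}

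\begin{proof}
We apply Proposition~\ref{prop:weights} with a constant $\delta=\delta(m)$
fixed in Step~2, and we assume $\varepsilon<\frac1{2j}$.

\emph{Step 1. The central fiber is smooth.}
Let $X$ be the reduced fiber of $M\to Y$ over the vertex. It is compact and
connected, it contains the critical set of $f$, and its components have
dimension at least $m-d=k$. The backward flow carries each compact subset of
$M$ into any given neighborhood of $X$.

On a nonempty compact flow-invariant set, $f$ attains its maximum at a
critical point. In particular $f\le c$ on $X$. A homogeneous section of
weight at least $\frac12$ has level greater than $c$. Applying
\eqref{eq:level} at a maximum of its norm on $X$, we see that it vanishes
on~$X$.

By Proposition~\ref{prop:weights}(3), near each critical point $X$ therefore
lies in a coordinate subspace of dimension $k$, and so it equals that
subspace. Consider the set of points of $X$ at which $X$ is singular, or at
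which the differentials of the sections with $|w-1|\le\delta$ fail to span
the conormal space. This set is compact and invariant, and it contains no
critical point. Hence it is empty.

\emph{Step 2. $M$ is a vector bundle over $X$.}
By Step~1, (C) and Proposition~\ref{prop:weights}(2), we can choose
homogeneous sections $s=(s_0,\ldots,s_r)$ with $|w|\le\delta$ that embed
$X$. We can also choose homogeneous sections $u=(u_1,\ldots,u_l)$ with
$|w-1|\le\delta$ whose differentials span the conormal bundle. The map
$\iota=[s:u]$ intertwines $\Phi_t$ with a diagonal linear flow on
$\PP^{r+l}$. Near $X$ we have $s\ne0$, and $\iota$ is an embedding. By
equivariance, $s\ne0$ everywhere and $\iota$ is an injective immersion
of~$M$.

Let $\overline M$ be the Zariski closure of $\iota(M)$, an irreducible
variety of dimension $m$. Monomials in $s,u$ have level at most $f_0+3$. So
Lemma~\ref{lem:count} bounds the Hilbert polynomial of $\overline M$, and
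$\deg\overline M\le D$ for an integer $D=D(m)$ independent of $\delta$. Fix
$\delta<\frac1{4D}$.

The forms of degree $D$ vanishing on $\overline M$ are spanned by
eigenvectors of the linear flow. The total weight of a monomial of degree
$D$ is within $D\delta$ of its degree in $u$. So each eigenvector is
homogeneous in $u$, and $\overline M$ is invariant under
$[s:u]\mapsto[s:\tau u]$ for $\tau\in\C^*$.

The generator of this action is tangent to the immersion $\iota$ at generic
points, hence everywhere. It thus induces a holomorphic vector field on $M$.
Near $X$, the function $|u|^2/|s|^2$ is comparable to
$\operatorname{dist}(\cdot,X)^2$, and it decays exponentially under the
backward flow of this field. Consequently, for $x$ near $X$, the segment
$[s(x):\tau u(x)]$, $0\le\tau\le1$, lies in the image of a small
neighborhood of $X$. Its endpoint at $\tau=0$ is $\iota(x')$ for some
$x'\in X$, and its direction $u(x)$ lies in the image of $du$ at $x'$.

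These images form a subbundle $E\subset\mathcal O_X(1)^{\oplus l}$ of rank
$d$, isomorphic to the normal bundle of $X$. We have shown that $\iota$ maps
a neighborhood of $X$ into the total space $E\subset\PP^{r+l}$. By
equivariance, $\iota(M)\subset E$. The image is open and invariant, and it
contains the zero section. The backward linear flow contracts $E$ to the
zero section, because the weights of $u$ exceed those of $s$. Hence
$\iota:M\to E$ is a biholomorphism.

\emph{Step 3. The bundle is trivial.}
For each nonzero $v\in E$, some function pulled back from $Y$ vanishes on
$X$ but not at $v$. One of its fiberwise homogeneous components of positive
degree is then nonzero at $v$. Hence $\mathcal O(1)$ is semiample on the
bundle $\PP(E)$ of lines, and $E^*$ is nef.

Holomorphic functions on $M$ are constant on the fibers of $M\to Y$. So the
morphisms defined by powers of $\mathcal O(1)$ have images of dimension at
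most $d-1$, and $c_1(\mathcal O(1))^d=0$ in real cohomology. Integration
over the fibers of $\PP(E)$ gives $c_1(E)=0$.

By adjunction, $X$ is a Fano manifold or a point. In particular it is simply
connected and $H^1(X,\mathcal O)=0$. A nef bundle with $c_1=0$ on a compact
K\"ahler manifold has a filtration by subbundles with Hermitian flat
quotients \cite[Theorem~1.18]{DPS}. On $X$ these quotients are trivial and
the extensions split, so $E$ is trivial. We take for $z_1,\ldots,z_d$ a
$T$-eigenbasis of $H^0(X,E^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Proposition~\ref{prop:compact}, we may assume that $M$ is noncompact.
Write $M=X\times\C^d$ as in Proposition~\ref{prop:product}. Let $\omega_0$
be the product of the Fubini--Study metric on $X\subset\PP^r$ and the
Euclidean metric. In this proof, $C'$ denotes constants that may depend
on~$M$.

Outside a compact set, $Vf=f-R\ge f/2$. By \eqref{eq:level},
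$V\log|s|^2\ge-jf$. Integration along the flow gives
$|s|^{-2}\le C'e^{2jf}$. The sections $s_i$ and $z_as_i$ and their
derivatives are bounded by Lemma~\ref{lem:grad}. Hence
$\omega_0\le C'e^{C'f}\omega$. Moreover,
\[
V\log\frac{\omega^m}{\omega_0^m}=m-R-\operatorname{div}_{\omega_0}V
\]
is bounded, so $\omega^m\le C'e^{C'f}\omega_0^m$. The two bounds together
give $\omega\le C'e^{C'f}\omega_0$. Writing
$\partial_a=\partial/\partial z_a$, we conclude that small positive powers
of $|dz_a|$ and $|\partial_a|$ belong to $L^2(\nu)$.

The Bochner formula and \eqref{eq:shrinker} give
\begin{equation}\label{eq:bochner}
\begin{aligned}
\Delta_f|dz_a|^2&=|\nabla dz_a|^2+(1-\lambda_a)|dz_a|^2,\\
\Delta_f|\partial_a|^2&=|\nabla\partial_a|^2+(\lambda_a-1)|\partial_a|^2.
\end{aligned}
\end{equation}
Both tensors are holomorphic and nowhere zero, so
\[
\Delta_f\log|dz_a|^2\ge1-\lambda_a,\qquad
\Delta_f\log|\partial_a|^2\ge\lambda_a-1.
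\]
If $\lambda_a\ne1$, a small power of one of the two norms is a strictly
$f$-subharmonic function in $L^2(\nu)$, contradicting the Liouville theorem.
So $\lambda_a=1$. The same theorem now shows that $|dz_a|$ is constant, and
\eqref{eq:bochner} gives $\nabla dz_a=0$.

Since $M$ is simply connected, it splits holomorphically and isometrically
as $N\times\C^d$, where $N=\{z=0\}$ and the second factor is flat. The
factor $N$ is a compact shrinker of complex dimension $k$ with scalar
curvature at most $k+\varepsilon$. After decreasing $\varepsilon(m)$,
Proposition~\ref{prop:compact} shows that $N$ is K\"ahler--Einstein. The
last assertion of the theorem follows from $\inf R\le k$.
\end{proof}

\section{A rigidity criterion on the minimum set}

In this section there is no hypothesis on $R$. Since $f$ is a proper Killing
potential, it is a Morse--Bott function with even indices \cite{Frankel}.
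Hence $\Sigma$ is connected and contains all local minima of $f$. The open
set
\[
M^\circ=\Bigl\{x:\pi(x):=\lim_{t\to-\infty}\Phi_t(x)\in\Sigma\Bigr\}
\]
therefore has full measure. Note that $R|_\Sigma=f_0$. If $n=m$, then $M$ is
K\"ahler--Einstein, so we assume $1\le n<m$. Put
$\omega_\Sigma=\omega|_\Sigma$.

Near a point of $\Sigma$, linearize the action of $T$, and extend the
coordinates by the flow. This gives holomorphic charts
\begin{equation}\label{eq:chart}
\pi^{-1}(U)\cong U\times\C^{m-n},\qquad \pi(y,z)=y,\qquad
Z=\sum\sigma_az_a\frac{\partial}{\partial z_a},
\end{equation}
with constants $\sigma_a>0$ such that $\sum\sigma_a=m-f_0$. Let $e^{-\psi}$
be the density of $\nu$ in such a chart. Then $\ddb\psi=\omega$, and the
identity $\Delta_ff=m-f$ becomes $V\psi=f-f_0$. Thus
\[
\phi(x):=\int_{-\infty}^0(f-f_0)(\Phi_tx)\,dt=\psi(y,z)-\psi(y,0)
\]
is a smooth, nonnegative, $T$-invariant function on $M^\circ$ with
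\begin{equation}\label{eq:phi}
V\phi=f-f_0,\qquad \ddb\phi=\omega-\pi^*\omega_\Sigma.
\end{equation}
It is proper on $M^\circ$. Indeed, for small $b>0$ the compact set
$K=\{f\le f_0+b\}$ lies in $M^\circ$, and
$\{\phi\le A\}\subset\Phi_{A/b}(K)$.

For $x\in M^\circ$, let $H_x$ be the quotient metric on $T_{\pi(x)}\Sigma$:
\[
H_x(v,\bar v)=\min\{|\tilde v|_\omega^2:d\pi_x(\tilde v)=v\}.
\]
Then $H=\omega_\Sigma$ along $\Sigma$, and $\tr_\omega\pi^*\beta=\tr_H\beta$
for every $(1,1)$-form $\beta$ on $\Sigma$. Put $\Omega=\pi_*\nu$. Its
density is positive, and finite almost everywhere. For a K\"ahler form
$\beta\in[\omega_\Sigma]$, put $\mu_\beta=\beta^n/\int_\Sigma\beta^n$.

\begin{lemma}\label{lem:upper}
For every K\"ahler form $\beta\in[\omega_\Sigma]$,
\[
\int_{M^\circ}\tr_H\beta\,d\nu\le f_0.
\]
\end{lemma}

\begin{proof}
Write $\beta=\omega_\Sigma+\ddb\gamma$, and set
$\tilde\phi=\phi-\gamma\circ\pi$. By \eqref{eq:phi},
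\begin{equation}\label{eq:lapphi}
\Delta_f\tilde\phi=m-f+f_0-\tr_H\beta.
\end{equation}
Let $\chi$ be a nonincreasing cutoff function. Since $\tilde\phi$ is proper,
\[
\int\chi(\tilde\phi)\Delta_f\tilde\phi\,d\nu
=-\int\chi'(\tilde\phi)|\nabla\tilde\phi|^2d\nu\ge0.
\]
Let $\chi\uparrow1$ and use \eqref{eq:moments}.
\end{proof}

\begin{lemma}\label{lem:lower}
For every K\"ahler form $\beta\in[\omega_\Sigma]$,
\[
\int_{M^\circ}\Bigl(\frac{\mu_\beta}{\Omega}\circ\pi\Bigr)\tr_\beta H\,d\nu
\le\overline R_\Sigma.
\]
\end{lemma}

\begin{proof}
Choose a smooth convex function $\kappa$ on $(-\infty,1)$ that vanishes on
$(-\infty,0]$ and for which $e^{-\kappa}$ extends smoothly by zero to
$\mathbb R$. For $A>0$ set
\[
\nu_A=e^{-\kappa(\phi-A)}\nu,\qquad \Omega_A=\pi_*\nu_A.
\]
Then $\Omega_A$ is a smooth positive volume form, and
$\Omega_A\uparrow\Omega$ as $A\to\infty$. Let $\mathbb E$ denote the mean
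over a fiber of $\pi$ with respect to $\nu_A$. We claim that
\begin{equation}\label{eq:prekopa}
-\ddb\log\Omega_A\ge\mathbb E[H]-\mathbb E[\kappa']\,\omega_\Sigma,
\end{equation}
where $\kappa'$ is evaluated at $\phi-A$.

We argue as in \cite{Ber}. In a chart \eqref{eq:chart}, put
$\Psi=\psi+\kappa(\phi-A)$. By \eqref{eq:phi},
\[
\ddb\Psi\ge\omega-\kappa'\,\pi^*\omega_\Sigma.
\]
The fibers $D_y=\{z:\phi(y,z)<A+1\}$ are bounded and pseudoconvex, and
$\Psi$ is strictly plurisubharmonic on them. Restrict $y$ to a complex line
with coordinate $\tau$. Differentiation under the integral gives
\[
-(\log\Omega_A)_{\tau\bar\tau}
=\mathbb E[\Psi_{\tau\bar\tau}]
-\mathbb E\bigl|\Psi_\tau-\mathbb E\Psi_\tau\bigr|^2.
\]

A $T$-invariant holomorphic function on $D_y$ is constant, because the
backward flow contracts $D_y$ to the origin. The function
$\Psi_\tau-\mathbb E\Psi_\tau$ is $T$-invariant and has mean zero. Averaging
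over $T$ shows that it is orthogonal to all holomorphic functions in
$L^2(D_y,e^{-\Psi})$. H\"ormander's estimate \cite{Horm} therefore gives
\[
\mathbb E\bigl|\Psi_\tau-\mathbb E\Psi_\tau\bigr|^2
\le\mathbb E\bigl[\Psi^{a\bar b}\Psi_{\tau\bar b}\Psi_{a\bar\tau}\bigr],
\]
where $(\Psi^{a\bar b})$ is the inverse of the complex Hessian in $z$. The
expression
$\Psi_{\tau\bar\tau}-\Psi^{a\bar b}\Psi_{\tau\bar b}\Psi_{a\bar\tau}$ is the
minimum of the Levi form of $\Psi$ over all lifts of $\partial_\tau$. This
proves \eqref{eq:prekopa}.

The left side of \eqref{eq:prekopa} represents $2\pi c_1(\Sigma)$. Taking
the trace with respect to $\beta$ and integrating, we get
\begin{equation}\label{eq:traced}
\int_\Sigma\mathbb E[\tr_\beta H]\,d\mu_\beta
\le\overline R_\Sigma+C_\beta\int_\Sigma\mathbb E[\kappa']\,d\mu_\beta,
\end{equation}
with $C_\beta=\max\tr_\beta\omega_\Sigma$. The last integral is nonnegative,
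and it is the derivative in $A$ of
$\int\log(\Omega_A/\mu_\beta)\,d\mu_\beta$. By Jensen's inequality the
latter is at most $0$. So the last integral in \eqref{eq:traced} tends to
zero along a sequence $A\to\infty$.

Since $\Omega_A\le\Omega$, the left side of \eqref{eq:traced} is at least
$\int\bigl(\frac{\mu_\beta}\Omega\circ\pi\bigr)\tr_\beta H\,d\nu_A$. The
lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The two lemmas show that $f_0$ and $\overline R_\Sigma$ are positive. Put
$a=(f_0/\overline R_\Sigma)^{1/2}$. By Yau's theorem \cite{Yau}, there is a
K\"ahler form $\beta_A\in[\omega_\Sigma]$ with
$\mu_{\beta_A}=\Omega_A/\Omega_A(\Sigma)$. The functions
$q_A=(\Omega_A/\Omega)\circ\pi$ increase to $1$ almost everywhere, and
$q_A\le(\mu_{\beta_A}/\Omega)\circ\pi$. Lemmas~\ref{lem:upper}
and~\ref{lem:lower} give
\begin{equation}\label{eq:deficit}
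\int q_A\Bigl(a\tr_{\beta_A}H+\frac1a\tr_H\beta_A-2n\Bigr)d\nu
\le2\sqrt{f_0\overline R_\Sigma}-2n\,\Omega_A(\Sigma).
\end{equation}
The expression in parentheses equals $\sum(x_i+x_i^{-1}-2)\ge0$, where the
$x_i$ are the eigenvalues of $aH$ with respect to $\beta_A$. Letting
$A\to\infty$ gives $f_0\overline R_\Sigma\ge n^2$.

For a rigid shrinker, $f_0=\overline R_\Sigma=n$. Conversely, suppose that
equality holds. Along a subsequence, the integrand in \eqref{eq:deficit}
tends to zero almost everywhere. Thus $\beta_A(\pi(x))\to aH_x$ for almost
every $x$. By Fubini's theorem and continuity, $H$ is constant on each
fiber, so $H=\omega_\Sigma$. The two lemmas with $\beta=\omega_\Sigma$ now
give $f_0\ge n$ and $\overline R_\Sigma\ge n$. Therefore $f_0=n$.

By \eqref{eq:basic}, \eqref{eq:phi} and \eqref{eq:lapphi}, the function
$u=\phi-f$ satisfies, on any shrinker,
\begin{equation}\label{eq:u}
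Vu=R-f_0,\qquad \Delta_fu=f_0-\tr_H\omega_\Sigma.
\end{equation}
In the present case, then, $\Delta_fu=0$ on $M^\circ$. Let $b\in\mathbb R$.
Since $\phi$ is proper, $(b-u)_+$ vanishes near every point of
$M\setminus M^\circ$. Extended by zero, it is a locally Lipschitz
$f$-subharmonic function on $M$, bounded by $|b|+f$. By the Liouville
theorem it is constant. As $b$ is arbitrary, $u$ is constant, and
\eqref{eq:u} gives $R\equiv f_0$. So $M$ is rigid by Theorem~\ref{mainthm},
or by \cite{LOWZ,Hor}.
\end{proof}

\section{Further consequences}

When $\nabla^2R$ vanishes on $\Sigma$, the deficit in Theorem~\ref{thm:min}
can be read off from the fourth derivatives of $R$.

\begin{proof}[Proof of Corollary~\ref{cor:jet}]
On $\Sigma$, \eqref{eq:basic} gives $\nabla^2R=\nabla^2f-2(\nabla^2f)^2$.
The nonzero eigenvalues of $\nabla^2f$ are the constants $\sigma_a/2$. So
the hypothesis says that all $\sigma_a$ equal $1$, and then $f_0=n$. If
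$n=0$, then $R$ vanishes at a point and $M$ is Gaussian \cite{PRS}. If
$n=m$, then $M$ is K\"ahler--Einstein. Assume now that $1\le n<m$.

In a chart \eqref{eq:chart}, the Taylor series in $z$ of a $T$-invariant
function contains only terms of bidegree $(i,i)$. Using the first identity
in \eqref{eq:u}, we may write
\begin{gather*}
R=n+R_4+O(|z|^6),\qquad u=-n+\tfrac12R_4+O(|z|^6),\\
\psi=\psi(y,0)+h_y(z,\bar z)+O(|z|^4),
\end{gather*}
where $R_4$ is quartic in $z$ and $h$ is the induced metric on the normal
bundle of $\Sigma$. If $\Theta$ is the curvature form of $h$, then
\[
H=\omega_\Sigma-h(\Theta z,\bar z)+O(|z|^4).
\]
Put $K=\tr_{\omega_\Sigma}\Theta$ and
$\Delta_z=h^{a\bar b}\partial_a\partial_{\bar b}$. The quadratic terms in
the second identity of \eqref{eq:u} give
$\frac12\Delta_zR_4=-h(Kz,\bar z)$. Hence, on $\Sigma$,
\[
\Delta^2R=\Delta_z^2R_4=-2\tr K.
\]
By adjunction, $\tr\Theta$ represents $[\omega_\Sigma]-2\pi c_1(\Sigma)$. It
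follows that
\[
\frac1{\Vol\Sigma}\int_\Sigma\Delta^2R=2(\overline R_\Sigma-n).
\]
Since $R|_\Sigma=n$, the corollary follows from Theorem~\ref{thm:min}.
\end{proof}

\begin{remark}
We do not know whether the vanishing of $\nabla^2R$ at a minimum point of
$f$ implies rigidity by itself.
\end{remark}

Finally, Koiso's solitons show that there is no dimension-free gap.

\begin{proposition}\label{prop:example}
For every $\varepsilon>0$ there is a compact nonrigid K\"ahler--Ricci
shrinker $M^{2m}$, for some $m$, with $R\le m+\varepsilon$.
\end{proposition}

\begin{proof}
Let $M=\PP(\mathcal O\oplus\mathcal O(1,-1))$ over $\PP^a\times\PP^{a+1}$,
so that $m=2a+2$. By \cite{Koiso}, $M$ carries a shrinker with
$f=m+\sigma x$ for a constant $\sigma$, where $x\in[-1,1]$ is the moment map
of the rotation of the fibers. Under $x$, the volume pushes forward to a
multiple of $P_a(x)\,dx$, where
\[
P_a(x)=\Bigl(1+\frac x{a+1}\Bigr)^a\Bigl(1-\frac x{a+2}\Bigr)^{a+1}.
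\]
By \eqref{eq:moments}, $\int_{-1}^1xe^{-\sigma x}P_a(x)\,dx=0$. As
$a\to\infty$ we have $P_a\to1$ uniformly, so $\sigma\to0$. Moreover,
$R\le f\le m+|\sigma|$. On the other hand, uniformly for $0<x\le1$,
\[
\frac1{2x}\log\frac{P_a(x)}{P_a(-x)}=-\frac1{(a+1)(a+2)}+O(a^{-3}).
\]
So $\int_{-1}^1xP_a\,dx<0$ for large $a$. Then $\sigma\ne0$, and $M$ is not
Einstein.
\end{proof}

\end{document}
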